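# A short proof that stationary plane graphs have equivariant 5-colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that a stationary random plane graph without symmetries has an equivariant 5-coloring, provided long edges are rare. We give a short proof whose only non-elementary input is the four color theorem. It needs no assumption on edge lengths, and the color of each vertex is computed from a bounded part of the graph.

## 1. Introduction

A *plane graph* $G$ has a vertex set $V\subset\mathbb R^2$ and non-crossing arcs as edges. We take it to be simple; parallel edges could just be ignored. As in [T], it is *locally finite*: degrees are finite, and bounded sets contain finitely many vertices. A *symmetry* is an automorphism of $G$ induced by an isometry of the plane. We write $B_R(x)$ for the open disc of radius $R$ about $x$.

**Theorem.** *Let $G$ be a random locally finite plane graph whose law is invariant under a transitive group of isometries of the plane. Suppose that almost surely $G$ has no nontrivial symmetry. Then there is a measurable rule which almost surely gives a proper coloring $c_G:V\to\{0,1,2,3,4\}$, such that:*

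1. *$c_{gG}(gx)=c_G(x)$ for every isometry $g$;*
2. *for every vertex $x$ there is a finite random $R$ such that the rule determines $c_G(x)$ from $G\cap B_R(x)$ alone.*

*In particular, the Voronoi map of an invariant point process without symmetries has such a coloring as a function of the points.*

### Previous results

Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled [ABGMP] colored the Poisson–Voronoi map equivariantly with six colors. A general bound of Conley and Miller [CM] gives seven colors for hyperfinite locally finite planar graphs. I know of two proofs that reach five.

* **Timár** [T] obtained the equivariant 5-coloring under an additional "regular decay" hypothesis on edge lengths. He triangulates $G$, builds a nested family of well-separated induced cycles, and performs surgery to make the cycles even. He then contracts them and applies the four color theorem.
* **Hsu, Sium and Thornton** [HST] proved that locally finite, hyperfinite, probability-measure-preserving planar graphs are measurably 5-colorable, with no hypothesis on edge lengths. They also triangulate. They obtain well-separated connected pieces from results of Bowen–Kun–Sabok (one end) and Conley–Miller (two ends), and modify the pieces so that the boundaries are cycles. In place of the four color theorem they use a deep theorem of Postle and Thomas on list colorings with arbitrarily many distant constrained faces. That theorem does the gluing.

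### What is new

Both proofs spend most of their effort making boundaries into well-separated cycles. We show that this is unnecessary: **the outer boundary of any finite piece will do, and disjoint pieces need only be non-adjacent.** The reason is Lemma 1. After some boundary vertices are marked, the rest of the boundary is a forest, and each component of the interior sees at most one mark. Suitable 4-colorings of the inside and the outside then match up to a permutation, one component at a time.

This removes the triangulation, the parity surgery, the edge-length estimates, the case distinction on ends, and the Postle–Thomas theorem. The pieces become easy to build directly. The argument also drops regular decay, needs no finite-intensity assumption, and gives Timár's locality condition in the strong (finitary) form 2. We do not treat the abstract setting of [HST].

Like [T], we use the **four color theorem** [RSST]: every finite loopless planar graph has a proper 4-coloring. Contracting a boundary and restoring it with a fifth color is the idea of [T]; see also [AH]. Permuting colors by means of a spare one is familiar from work of Albertson, Moore and Kostochka on precoloring extension [A, AM]. Nested families of finite sets, called toasts, are a standard tool; see [CM].

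## 2. Two finite lemmas

**Lemma 1.** *Let $H$ be a finite graph and $L\subset V(H)$. Suppose that adding a vertex $\infty$ adjacent to all of $L$ gives a planar graph. Then there is a partition $L=F\sqcup M$ such that $H[F]$ is a forest and each component of $H-L$ has at most one neighbor in $M$.*

*Proof.* Draw the larger graph on the sphere. Remove a thin open disc around $\infty$ and its edges, tapering to a point at each vertex of $L$. This leaves $H$ drawn in a closed disc whose boundary meets $H$ exactly in $L$. The edges of $H[L]$ are chords, and they cut the disc into regions. Call the vertices of $L$ on the boundary of a region its *corners*.

List the regions so that each one after the first shares a chord with an earlier one. That chord separates it from all earlier regions, so its other corners are new. Go through the list. Whenever the current region has no marked corner, mark one of its new corners, if it has any. In the end every region has at most one marked corner, and exactly one if it has at least three corners. Let $M$ be the set of marked vertices.

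A cycle of $H[L]$ encloses a region with at least three corners, all on the cycle, so the cycle meets $M$. A component of $H-L$ lies in a single region, and its neighbors are corners of that region. ∎

**Lemma 2.** *For each permutation $\pi$ of $\{1,2,3,4\}$ there are maps $\pi_i:\{1,2,3,4\}\to\{0,1,2,3,4\}$, $i\ge1$, with $\pi_1=\pi$ and $\pi_i=\mathrm{id}$ for $i\ge7$, such that*
$$\pi_i(u)\ne\pi_j(v)\qquad\text{whenever } u\ne v\text{ and }|i-j|\le1 .$$

*Proof.* Put token $u$ on place $\pi(u)$, leaving place $0$ empty. A move takes one token to the empty place. A cycle of $\pi$ of length $k\ge2$ is sorted in $k+1$ moves, so at most six moves bring every token $u$ to place $u$. Let $\pi_i$ be the position after $i-1$ moves, staying put once sorted. Each $\pi_i$ is injective, and $\pi_i,\pi_{i+1}$ agree on at least one of $u,v$. The claim follows. ∎

We fix one such sequence for each $\pi$, and put $\pi_\infty=\mathrm{id}$.

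## 3. Coloring a toast

This section is deterministic. Let $d$ be the graph distance. For $P\subset V$, let $N^k[P]$ be the set of vertices within distance $k$ of $P$. Let $\partial P$ be the set of vertices **of $P$** that have a neighbor outside $P$. Let $P^+$ be $G[P]$ with a new vertex $\infty$ joined to all of $\partial P$.

A *toast* is a family of finite nonempty connected vertex sets, called *pieces*, such that:

* **(T1)** $P^+$ is planar for every piece $P$.
* **(T2)** Distinct pieces $P,Q$ satisfy $N^8[Q]\subset P$, or $N^8[P]\subset Q$, or $d(P,Q)\ge2$.
* **(T3)** Every finite connected vertex set lies in a piece.

The *children* of $P$ are the maximal pieces properly contained in $P$. They are pairwise disjoint and non-adjacent, and they are at distance at least $8$ from $\partial P$. A piece $Q$ with $\partial Q\neq\emptyset$ is a child of exactly one piece, its *parent*, by (T2) and by (T3) applied to $N^1[Q]$. The *rooms* of $Q$ are the components of $G[Q\setminus\partial Q]$.

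Given a toast, we construct a proper 5-coloring of $G$.

**Step 1: color each piece separately.** For each piece $P$, choose a partition $\partial P=F_P\sqcup M_P$ by applying Lemma 1 to $G[P]$. In $P^+$, contract every edge that has both ends in the same one of the disjoint sets
$$F_P\cup\{\infty\},\qquad Q\setminus M_Q\quad(Q\text{ a child of }P).$$
The result is planar, and no other edge becomes a loop. Four-color it and pull the coloring back. This gives $a_P:P\cup\{\infty\}\to\{1,2,3,4\}$ such that *the ends of an edge of $P^+$ have the same color if and only if the edge was contracted.*

**Step 2: compare a piece with its parent.** Let $Q$ have parent $P$. Let $D$ be a room of $Q$, and let $N(D)\subset\partial Q$ be its set of neighbors.

On $N(D)\cap F_Q$, the map $a_Q$ is constantly $a_Q(\infty)$, and $a_P$ is constantly equal to its single value on $D$. There is at most one further vertex $m\in N(D)$, and it lies in $M_Q$. It is joined by uncontracted edges to $\infty$ in $Q^+$ and to $D$ in $P^+$. So each of the two maps takes at $m$ a value different from its constant. Hence we can choose a permutation $\pi^D$ with
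$$\pi^D\circ a_Q=a_P\quad\text{on }N(D).\tag{$*$}$$
If $\partial Q=\emptyset$, put $\pi^D=\mathrm{id}$.

**Step 3: glue.** For a vertex $x$, let $Q$ be the smallest piece containing it. Using Lemma 2, set
$$b(x)=\begin{cases}a_P(x)&\text{if }x\in\partial Q,\text{ where $P$ is the parent of }Q,\\[2pt] \pi^D_{d(x,\partial Q)}\big(a_Q(x)\big)&\text{if $x$ lies in the room $D$ of }Q.\end{cases}$$

**Claim.** *If $xy$ is an edge with $b(x)=b(y)$, then $x,y\in F_Q$ for some piece $Q$. Also, $b$ is nonzero on every $\partial Q$ and on all its neighbors.*

*Proof.* Suppose first that neither $x$ nor $y$ lies on the boundary of any piece. Then they have the same smallest piece $Q$ and lie in the same room. The edge $xy$ was not contracted in $Q^+$, so $a_Q(x)\ne a_Q(y)$. Lemma 2 gives $b(x)\ne b(y)$.

Now suppose $x\in\partial Q$, and let $P$ be the parent of $Q$. No child of $Q$ contains $x$ or $y$. There are two cases.

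* *$y$ lies in a room $D$ of $Q$.* By $(*)$ and $\pi^D_1=\pi^D$, we have $b=\pi^D\circ a_Q$ at both $x$ and $y$. These values are nonzero. They differ because $xy$ was not contracted in $Q^+$.
* *$y\in\partial Q$ or $y\notin Q$.* If $y\notin Q$, then $y$ lies in $P$, in no child of $P$, and at distance at least $7$ from $\partial P$. So in either case $b=a_P$ at both $x$ and $y$. These values are nonzero. They agree only if $xy$ was contracted in $P^+$, that is, only if $x,y\in F_Q$. ∎

**Step 4: repair the forests.** Choose a bipartition of each forest $G[F_Q]$, and recolor one of its two classes with $0$. By the Claim, this repairs every monochromatic edge, and no recolored vertex has a neighbor that was already colored $0$. No two recolored vertices are adjacent, because boundaries of distinct pieces are non-adjacent by (T2). The result is a proper 5-coloring.

## 4. Building a toast

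### Standard preliminaries

Let $G$ be as in the Theorem. A transitive isometry group contains all translations. Indeed, if it contains a nontrivial rotation, then it contains the rotations by that angle about all points, and their quotients give all translations. Otherwise its translations form a subgroup of index at most two in $\mathbb R^2$, which must be all of $\mathbb R^2$. So the law of $G$ is translation invariant. We may condition on $V\ne\emptyset$, and then $V$ is almost surely infinite.

Measurability refers to the countably many events "$W$ contains a vertex" and "$W$ contains an edge", where $W$ is a finite union of rational open discs. These events determine $G$, so listing their indicators gives $G$ a *code* in $\{0,1\}^{\mathbb N}$.

Call a construction *local* if it is measurable, commutes with all isometries, and determines its output at each place after inspecting a bounded part of $G$. The size of that part may depend on $G$ and on the place.

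The next lemma is standard (compare [T04]; the greedy selection is from [KST]). We prove it in order to check locality.

**Lemma 3.** *(a) There is a local linear order on $V$.*

*(b) For all $s,\varepsilon>0$ there is a local family of disjoint open convex sets, called cells, each containing finitely many vertices, such that $B_s(0)$ lies in one cell with probability at least $1-\varepsilon$.*

*Proof.* (a) Finitely many isometries $g$ send a given vertex $x$ to $0$ and one of its Euclidean-nearest other vertices to the positive horizontal axis. Let $\ell(x)$ be the lexicographically least code among these graphs $gG$. Each digit of $\ell(x)$ is local. If $\ell(x)=\ell(y)$, then a symmetry sends $x$ to $y$, so $x=y$. Order $V$ lexicographically by $\ell$.

(b) Fix $r>2s$. Distances in this part are Euclidean. Let $w(x)$ be the shortest prefix of $\ell(x)$ shared by no other vertex within distance $r$ of $x$. Go through all finite binary words in a fixed sequence. At word $w$, select every $x$ with $w(x)=w$ that is not within distance $r$ of a previously selected vertex.

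The selected set $X$ is local, its points are more than $r$ apart, and every vertex is within distance $r$ of $X$. Take the open Voronoi cells $C_z$, $z\in X$. The vertices in $C_z$ are within distance $r$ of $z$, and $C_z\supset B_{r/2}(z)$.

Put $C_z^t=z+t(C_z-z)$ for $0<t\le1$, and let $I=[0,1)^2$. Translation invariance gives the usual mass transport identity
$$\mathbb P\Big(0\in\bigcup_z C_z^t\Big)=\sum_{k\in\mathbb Z^2}\mathbb E\!\!\sum_{z\in X\cap(I+k)}\!\!\operatorname{area}(C^t_z\cap I)=\mathbb E\sum_{z\in X\cap I}\operatorname{area}(C_z^t).$$
The right side is proportional to $t^2$, and the left side is $1$ at $t=1$. So both equal $t^2$. Take $t=1-2s/r$. By convexity, $0\in C_z^t$ implies $B_s(0)\subset C_z$. It remains to take $r$ large. ∎

### The construction

We build the pieces in stages. We also maintain coarser and coarser partitions of $V$ into finite connected *blocks*, starting from singletons.

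At stage $n$, define the *hull* of a current block to be the union of its incident edges and all current blocks within graph distance $8$ of it. This is a bounded subset of the plane. Choose a deterministic $s_n$ such that, with probability at least $1-1/n$, the hulls of all blocks meeting $B_n(0)$ lie in $B_{s_n}(0)$. Take the cells of Lemma 3(b) for $s=s_n$ and $\varepsilon=1/n$. For each cell $C$, let

* $K_C$ be the union of the blocks whose hull lies in $C$;
* $A_C$ be $K_C$ together with all vertices in bounded faces of $G[K_C]$;
* $U_C$ be the union of the blocks that lie in $C$.

**The pieces of stage $n$ are the components of the graphs $G[A_C]$.** The new blocks are the components of the graphs $G[U_C]$, together with the old blocks that lie in no cell. They are finite and connected, and they coarsen the old blocks.

We check that the pieces of all stages form a toast. Since $C$ is convex and contains the drawing of $G[K_C]$, it contains $A_C$. So pieces are finite. An old block outside $K_C$ is connected, so it lies in a single face of $G[K_C]$. Thus $A_C$ and each of its components are unions of old blocks, and $A_C\subset U_C$.

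**(T1).** Let $P$ be a component of $G[A_C]$, and let $O$ be the unbounded face of $G[K_C]$. The drawing of $G[P]$ avoids $O$. Every edge leaving $P$ ends in $O$, so it starts at a vertex of $K_C$ on the boundary of $O$. Hence $\partial P\subset K_C$, and we can draw $P^+$ by placing $\infty$ in $O$.

**(T2).** Since $\partial P\subset K_C$, the definition of hull gives $N^8[P]\subset U_C\subset C$. So two pieces of the same stage are disjoint and non-adjacent: either they come from different cells, or they are different components of one $G[A_C]$.

Moreover $N^8[P]$ is connected, so it lies in a single block from stage $n$ on. A piece of a later stage is a union of such blocks. It therefore contains $N^8[P]$ or is disjoint from it.

**(T3).** With probability at least $1-2/n$, all vertices in $B_n(0)$ lie in a single set $K_C$ of stage $n$. Almost surely this happens for infinitely many $n$. Then every finite connected vertex set lies in a piece.

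## 5. Proof of the Theorem

Apply Section 3 to this toast. Each choice made there is among finitely many structures on a finite vertex set. Take the lexicographically first one in the order of Lemma 3(a). The origin was used only to select the constants $s_n$, so the resulting measurable rule commutes with all isometries. This proves property 1.

By induction on $n$, the block and the piece (if any) of stage $n$ that contain a given vertex are local. The color of $x$ depends only on the smallest piece containing $x$, its parent if it has one, and the children of these two, together with their incident edges and the order of their vertices. A later piece never lies properly inside an earlier one, so all these data are known after finitely many stages. This proves property 2.

For the Voronoi map of a nonempty invariant point process, let $G$ be the Delaunay graph, in which two points are joined by a segment when their cells share a side. The convex hull of the points is almost surely the whole plane. So $G$ is a locally finite plane graph whose faces are convex polygons, each certified by its empty circumscribed disc. Thus $G$ is a local function of the points, and any symmetry of $G$ preserves the point set. The coloring of $G$ is the required coloring of the map. ∎
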